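\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corr}[theorem]{Corollary}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\sg}{\sigma}
\newcommand{\dl}{\delta}
\newcommand{\Dl}{\Delta}
\newcommand{\md}{\min\deg}
\newcommand{\Md}{\max\deg}
\newcommand{\imax}{i_{\max}}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\tr}{tr}

\title{\large\bf SEIFERT SURFACES AND POSITIVITY OF CLOSED 3-BRAIDS:\\ SHORT PROOFS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give short proofs of Stoimenow's theorems on closed 3-braids. One sutured
solid torus, read off from a band word, gives the genus, the fibered links and
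the uniqueness of the incompressible Seifert surface. From this we deduce that
strongly quasi-positive links of braid index 3 are closed strongly
quasi-positive 3-braids, and that only finitely many 3-braid links have a given
non-zero Alexander or Jones polynomial. We also show that the Khovanov homology
of a positive braid link $L$ vanishes above homological degree $b(L)-\chi(L)$.
This implies that positive braid links of braid index 3 are closed positive
3-braids, and replaces a computer-assisted case analysis.
\end{abstract}

\tableofcontents

\section{Introduction}

Conjugacy in the braid group $B_3$ is well understood, and Birman and Menasco
\cite{BM} determined when two 3-braids close to the same link. It is a different
matter to read a given property of the link from the braid. Stoimenow
\cite{St} (see also \cite{St2}) did so for a number of properties, using Xu's
normal form \cite{Xu} in the band generators
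\[
a_1=\sg_1,\qquad a_2=\sg_2,\qquad a_3=\sg_2\sg_1\sg_2^{-1}.
\]
The introduction of \cite{St} states three theorems, and its abstract opens with
a fourth. We prove all four, without using any lemma of \cite{St} or the
classification in \cite{BM}. Throughout, $b(L)$ is the braid index of a link
$L$, and $\chi(L)$ is the maximal Euler characteristic of a Seifert surface.

The first theorem says that strong quasi-positivity is visible on the minimal
number of strands.

\begin{theorem}\label{Tqp}
A strongly quasi-positive link of braid index 3 is the closure of a strongly
quasi-positive 3-braid.
\end{theorem}

The proof in \cite{St} uses earlier work on the skein polynomial of 3-braids and
the equality of genus and 4-genus for such links, which comes from gauge theory.
One can also combine the solution of Jones's conjecture \cite{DP} with the
theorem of Bennequin and Birman--Menasco \cite{Be,BM2} on minimal genus surfaces
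of 3-braids; compare \cite{IK}. Here we only look at annuli in a Seifert
surface, once the next theorem is known.

\begin{theorem}\label{Tuq}
A 3-braid link has a unique incompressible Seifert surface. Uniqueness is up to
isotopy fixing the link, except for the 3-component unlink, where the isotopy
must be allowed to move the link.
\end{theorem}

The exception is not mentioned in \cite{St}, but it is necessary (remark
\ref{Runl}). The original proof first classifies the fibered links, by Hopf
plumbings and band slides due to Hirasawa and Murasugi. It then excludes
disconnected surfaces by the Alexander polynomial, and treats the remaining
links, with Hirasawa and Ishiwata, by Kobayashi's $A$-decompositions
\cite{Ko}. Ni \cite{Ni} independently classified the fibered links by local
product decompositions, which reduce the problem to finitely many words.

Our tool is also Gabai's product decomposition, but we perform all the
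decompositions at once. What remains is a solid torus, on which each letter of
the word draws a zigzag. Straightening these zigzags settles genus, fiberedness
and uniqueness together.

The theorem with the longest proof in \cite{St} concerns the Artin generators.

\begin{theorem}\label{Tpos}
A positive braid link of braid index 3 is the closure of a positive 3-braid.
\end{theorem}

It is obtained there by extending Nakamura's work \cite{Na} to a classification
of the positive words, on any number of strands, whose Morton--Williams--Franks
bound is 3. Many of the cases are checked by computer. Recent papers
\cite{BLMT} still quote this proof, and we know of no other. We keep
Stoimenow's idea of comparing the positive braid with a $B$-adequate 3-braid.
The classification is replaced by the inequality
\begin{equation}\label{Emain}
\imax(L)\le b(L)-\chi(L)
\end{equation}
for positive braid links, where $\imax$ is the top homological degree of
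Khovanov homology. This inequality holds for every braid index and is proved by
a short induction. We have not found it in the literature.

Finally we turn to the Alexander polynomial $\Dl$ and the Jones polynomial $V$,
whose values on 3-braids were the subject of a problem of Birman \cite{B}.

\begin{theorem}\label{Tfin}
Let $L$ be a 3-braid link.
\begin{enumerate}
\item[1)] $\Dl(L)=0$ if and only if $L$ is split or the closure of an even power
of $a_1a_2a_3$. Otherwise $\spn\Dl(L)$ equals $1-\chi(L)$ or $-1-\chi(L)$.
\item[2)] If all exponents of $V(L)$ lie in $[-\mu,\mu]$, then
$1-\chi(L)\le 2\mu+4$.
\end{enumerate}
Only finitely many 3-braid links have a given non-zero Alexander polynomial, or a
given Jones polynomial, and they can be listed effectively.
\end{theorem}

We do not reprove the other results of \cite{St}. These include the list of
positive words just mentioned, the edge coefficients of $V$, and the work on the
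$Q$ polynomial, on positive and alternating links, and on Burau tests.

\section{Preliminaries and conventions}

\subsection{Seifert surfaces}

Links are oriented. Seifert surfaces may be disconnected, but have no closed
components. A Seifert surface of maximal Euler characteristic is incompressible.
An innermost disk argument shows that an incompressible Seifert surface of a
split link misses some splitting sphere.

For a Seifert surface $F$, let $M$ be the closure of $S^3\setminus(F\times I)$.
This is a sutured manifold. Its suture is the link $\partial F$, which divides
$\partial M$ into two copies $\Sigma_+$ and $\Sigma_-$ of $F$. A connected $F$ is
a fiber exactly if $M$ is a product. A \emph{product disk} is a properly embedded
disk whose boundary crosses the suture twice. To \emph{decompose} along it, one
cuts along the disk and joins the two ends of the suture by an arc on each of its
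copies. We use the following general facts.

\begin{enumerate}
\item[(S1)] (Gabai \cite{Ga,Ga2}) A sutured manifold is a product, respectively
taut, if and only if its decomposition along a product disk is. If $M$ is taut,
then $F$ is incompressible.
\item[(S2)] (Waldhausen \cite{Wa}; see \cite{Kk2}) A fiber is the only
incompressible Seifert surface of its boundary, up to isotopy fixing the link.
\item[(S3)] (Kakimizu \cite[Theorem A]{Kk}) Any two incompressible Seifert
surfaces of a non-split link are joined by a finite sequence of such surfaces, in
which consecutive ones can be isotoped to be disjoint in the link exterior.
\end{enumerate}

A word with $c$ letters in the band generators of $B_n$ gives a Seifert surface
of its closure, made of $n$ disks and $c$ half-twisted bands. If all letters are
positive, the braid and its closure are \emph{strongly quasi-positive}, and any
surface isotopic to this one is \emph{quasi-positive}. Positive words in the
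$\sg_i$ are a special case.

\begin{enumerate}
\item[(S4)] (Bennequin's inequality \cite{Be}) A quasi-positive surface has
maximal Euler characteristic.
\item[(S5)] (Rudolph \cite{Ru}) A $\pi_1$-injective subsurface of a
quasi-positive surface is quasi-positive.
\end{enumerate}

\subsection{Link polynomials and Khovanov homology}

The skein polynomial $P(v,z)$ satisfies $v^{-1}P_+-vP_-=zP_0$ and is $1$ on the
unknot. We have $\Dl(t)=P(1,t^{1/2}-t^{-1/2})$ and $V(t)=P(t,t^{1/2}-t^{-1/2})$.
For a 2-component link, the lowest coefficient of $P$ in $z$ is divisible by
$v^{-1}-v$ \cite{LM}. For the closure of an $n$-braid of exponent sum $e$, the
Morton--Williams--Franks inequalities \cite{Mo,FW} state that
\begin{equation}\label{Emwf}
e-n+1\le\md_vP\le\Md_vP\le e+n-1 .
\end{equation}
In particular $\spn_vP(L)\le 2b(L)-2$.

For a diagram $D$, let $H^j(D)$ be the rational homology of Khovanov's cube
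complex \cite{Kh}, graded by the number $j$ of 1-smoothings. The oriented
smoothing is the 0-smoothing at a positive crossing and the 1-smoothing at a
negative one. If $D$ has $c_\pm$ crossings of sign $\pm$, then
$Kh^i=H^{i+c_-}(D)$ is a link invariant. We write $\imax$ for the largest $i$
with $Kh^i\ne0$. The two smoothings $D^0$, $D^1$ of a crossing give an exact
sequence
\begin{equation}\label{Eles}
H^{j-1}(D^0)\to H^{j-1}(D^1)\to H^j(D)\to H^j(D^0).
\end{equation}

The \emph{$B$-state} of $D$ takes the 1-smoothing everywhere. The diagram is
\emph{$B$-adequate} if at every crossing the two arcs of this state lie on
different circles. In that case
\begin{equation}\label{Ead}
\imax=c_+
\end{equation}
(\cite[Proposition 36]{Kh}). Indeed, every edge map into the $B$-state is then a
comultiplication, so the generator $1\otimes\dots\otimes1$ of the top chain
group is not a boundary.

\subsection{Band words}

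Indices of the $a_i$ are taken modulo 3, and $\sim$ denotes conjugacy. With
$\dl=\sg_2\sg_1$ we have
\[
a_{i+1}a_i=\dl,\qquad a_i\dl=\dl a_{i+1},\qquad
a_ia_j^{-1}=a_{i+1}^{-1}a_{j+1}.
\]
So all indices can be shifted by a conjugation, and $\dl^3$ is central.
Substituting $a_j=\dl^{1-j}\sg_1\dl^{j-1}$ gives
\begin{equation}\label{Eprod}
a_1^{u_1}a_2^{u_2}\cdots a_m^{u_m}
=\Bigl(\prod_{j=1}^m\sg_1^{u_j-1}\sg_2^{-1}\Bigr)\dl^m .
\end{equation}

A positive band word is \emph{non-decreasing} if it has no subword $a_{i+1}a_i$.
We need only the easy part of Xu's theorem \cite{Xu}.

\begin{lemma}\label{Lxu}
Every 3-braid is conjugate to a cyclically reduced band word which is positive
(possibly empty), negative, or of the form $NR$, with $N^{-1}$ and $R$ non-empty,
positive and non-decreasing.
\end{lemma}

\begin{proof}
Take a shortest word in the conjugacy class. Move its negative letters to the
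left by the third relation, which preserves length. Suppose letters of both signs
occur, so that the word is $NR$. A subword $\dl$ of $R$ could be moved to the
front of $R$, and $a_i^{-1}\dl=a_{i-1}$ would shorten the word. The same argument
applies to $N$ after inversion.
\end{proof}

\begin{defi}
A word as in lemma \ref{Lxu} is called \emph{normal}. It is a \emph{spiral} if,
up to cyclic permutation, it or its inverse is $a_1^{u_1}\cdots a_m^{u_m}$ with
all $u_j\ge1$ and $m$ a positive multiple of 3.
\end{defi}

\section{Xu's form and Seifert surfaces}

\subsection{Reduction to a solid torus}

We use a model with 3-fold symmetry. Let $U$ be the product of a triangle, with
vertices $p_1,p_2,p_3$, and a circle, embedded in $S^3$ as an unknotted and
untwisted solid torus. We call the circle coordinate the \emph{height}. The
circles $p_i\times S^1$ bound disjoint meridian disks $D_i$ of the complementary
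solid torus. These disks cut it into three balls $C_i$, where $C_i$ lies between
$D_i$ and $D_{i+1}$. The ball $C_i$ meets $U$ in an annulus $A_i$.

Place the letters of a band word $w$ at increasing heights. For each letter
$a_i^{\pm1}$, join $D_i$ to $D_{i+1}$ by a half-twisted band along a horizontal
segment in $A_i$. In $a_i$, the strand rising from $p_{i+1}$ to $p_i$ passes
through $U$, and the other strand passes through $C_i$. (With this convention
each $a_{i+1}a_i$ is the same rotation of the triangle, as it must be.) For
$a_i^{-1}$ reflect the height. The resulting surface $F_w$ bounds the closure $L$
of $w$. It is connected if at least two indices occur in $w$, which we assume
until \S\ref{Suq}.

Thicken $F_w$, so that the bands become tubes. We keep the names $U$ and $C_i$
for the parts of these pieces lying in $M$. The tubes cut $A_i$ into rectangles,
which we call \emph{bricks}. Away from the tubes, the suture $L$ runs along the
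rims of the thickened disks, which we let face $U$. Along a tube it has two arcs.
One stays on the side of $U$. The other crosses the edge of the brick below the
tube, passes behind the tube through $C_i$, and returns across the edge of the
brick above. So the boundary of each brick crosses the suture once at the top and
once at the bottom, and \emph{every brick is a product disk}.

Decompose $M$ along all bricks. The new arcs of the suture run vertically along
the middle of the bricks. On $C_i$ they join the arcs behind the tubes to a
single circle, so $C_i$ is a product ball.

On $U$ we obtain a suture $\gamma$ which, between the letters, consists of six
vertical lines. We number them modulo 6, so that line $2i-1$ is the rim of $D_i$
and line $2i$ is the middle of $A_i$. At a letter $a_i^{\pm1}$ the lines $2i-1$,
$2i$, $2i+1$ are connected as in figure \ref{Fz}, by the description of the two
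arcs just given. The other three lines go straight on.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[thick,xscale=1.3,yscale=0.9]
\draw (0,0) .. controls (0,.7) and (1,.7) .. (1,0);
\draw (2,0) .. controls (2,1.2) and (0,.8) .. (0,2);
\draw (1,2) .. controls (1,1.3) and (2,1.3) .. (2,2);
\node[below] at (0,0) {\small $2i-1$};
\node[below] at (1,0) {\small $2i$};
\node[below] at (2,0) {\small $2i+1$};
\node at (-.7,1) {$a_i$};
\begin{scope}[xshift=5cm]
\draw (1,0) .. controls (1,.7) and (2,.7) .. (2,0);
\draw (0,0) .. controls (0,1.2) and (2,.8) .. (2,2);
\draw (0,2) .. controls (0,1.3) and (1,1.3) .. (1,2);
\node[below] at (0,0) {\small $2i-1$};
\node[below] at (1,0) {\small $2i$};
\node[below] at (2,0) {\small $2i+1$};
\node at (-.7,1) {$a_i^{-1}$};
\end{scope}
\end{tikzpicture}
\caption{The suture $\gamma$ near a letter. There is a cap below, a cup above,
and one arc passing between them.}\label{Fz}
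\end{figure}

If the index $i$ does not occur, then $A_i$ is not cut. In that case $C_i$ is a
product $D^2\times I$, attached to $U$ along $\partial D^2\times I=A_i$. We add
the core of $A_i$ to $\gamma$ as line $2i$. The description of $\gamma$ is then
unchanged. In both cases, $M$ is a product if $(U,\gamma)$ is one.

\subsection{Fiberedness}

\begin{lemma}\label{Lzig}
Let $w$ be a normal word in which at least two indices occur. Then $\gamma$ can
be isotoped on $\partial U$ to be transverse to all horizontal meridians. It
meets each of them in four points if $w$ is a spiral, and in two points
otherwise.
\end{lemma}

\begin{proof}
Let \emph{gap} $g$ be the strip between lines $g$ and $g+1$. The gaps lie
alternately in $\Sigma_+$ and $\Sigma_-$, according to the parity of $g$. Each
cap or cup encloses a gap, and we call it odd or even accordingly. By figure
\ref{Fz},
\[
\begin{array}{c|cc}
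 & \text{gap of the cap} & \text{gap of the cup}\\ \hline
a_i & 2i-1 & 2i\\
a_i^{-1} & 2i & 2i-1
\end{array}
\]
Between the cap and the cup of one letter, a meridian meets $\gamma$ in four
points.

Let $xy$ be cyclically consecutive letters of $w$. Compare the cup of $x$ with
the cap of $y$, which lies just above it. Their gaps are different, because
$y\ne x^{-1}$. The gaps are adjacent exactly if $xy$ is $a_ia_i$ or $a_ia_{i+1}$,
or the inverse of one of these words. Then the cup and the cap form a zigzag, and
we cancel them.

In all other cases we call $xy$ a \emph{turn}. At a turn the cup and the cap have
no line in common, and we slide the cap of $y$ below the cup of $x$. Between them
a meridian now meets $\gamma$ in two points.

The word $w$ has no turn exactly if it is a spiral. Then all caps and cups have
been cancelled, and we are done.

Otherwise, let $xy$ and $x'y'$ be cyclically consecutive turns, possibly the same
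one. Going up from the two-point level of the first to that of the second, we
meet only the cup of $x$ and then the cap of $y'$. The letters $x$ and $y'$ have
the same sign. This is clear for positive and negative words. For $w=NR$ the only
turns are the two changes of sign, so $x$ and $y'$ are both in $N$ or both in
$R$. By the table, one of this cup and this cap is odd and the other is even.

At the heights between them, $\gamma$ cuts the meridian into four gaps, which lie
alternately in $\Sigma_+$ and $\Sigma_-$. Any gap in $\Sigma_+$ is therefore
adjacent to any gap in $\Sigma_-$. So the cup and the cap form a zigzag and
cancel. Doing this between all consecutive turns leaves two points on each
meridian.
\end{proof}

\begin{prop}\label{Pfib}
Let $w$ be a normal word in which at least two indices occur. If $w$ is not a
spiral, then $F_w$ is a fiber. If $w$ is a spiral, then $F_w$ is incompressible,
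but not a fiber.
\end{prop}

\begin{proof}
In the first case a meridian disk of $U$ is a product disk. Decomposing along it
gives a ball with one suture. So $U$, and with it $M$, is a product.

In the second case $\gamma$ has an even number of components, since it separates
$\Sigma_+$ from $\Sigma_-$. So it consists of four longitudes, or of two curves
each running twice along $U$. Such a sutured solid torus is taut and is not a
product. A spiral contains all three indices, so (S1) applies.
\end{proof}

\subsection{Uniqueness of incompressible surfaces}\label{Suq}

\begin{proof}[Proof of theorem \ref{Tuq}]
Let $w$ be a normal word with closure $L$, put $F=F_w$, and let $G$ be an
incompressible Seifert surface of $L$. If $F$ is a fiber, we are done by (S2).
Two cases remain.

\smallskip
\emph{Case 1: $w$ is a spiral.} Since $F$ is connected and incompressible, $L$ is
non-split. By (S3) it suffices to treat surfaces $G$ disjoint from $F$ in the
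link exterior. So let $G$ be properly embedded in $M$, with the suture as its
boundary.

Each brick meets $G$ in one arc and some circles. We remove the circles by an
isotopy, using that $G$ is incompressible and that $M$ is a handlebody. The
bricks then cut $G$ into $\pi_1$-injective surfaces in the $C_i$ and in $U$,
bounded by the sutures of these pieces. In $C_i$ we get a disk, which is parallel
to both $\Sigma_+$ and $\Sigma_-$. In $U$ we get incompressible annuli, and such
annuli are boundary parallel.

If $\gamma$ has two components, there is one annulus. It is parallel to the part
of $\Sigma_+$ or to the part of $\Sigma_-$ on $\partial U$.

If $\gamma$ consists of four longitudes, there are two annuli. They are disjoint
and each separates $U$, so each joins two neighboring sutures. As these are
longitudes, each annulus is parallel to the strip of $\partial U$ between them.
The two strips are disjoint, so they are the two components of $\Sigma_+$ or the
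two components of $\Sigma_-$.

Thus, after possibly exchanging the signs, $G$ is parallel to $\Sigma_+$ in all
four pieces. The regions of parallelism are glued together along halves of
bricks, and these are product disks in their union. By (S1) the union is a
product between $F$ and $G$. So $G$ is isotopic to $F$.

\smallskip
\emph{Case 2: at most one index occurs.} Then $w\sim\sg_1^p$, and $L$ is the
split union of the $(2,p)$-torus link and an unknot.

If $p=0$, we split $G$ twice along spheres and find that it consists of three
disks. Any two such systems of disks are ambient isotopic.

If $p\ne0$, both parts of $L$ are fibered, and so non-split. The splitting sphere
is then unique up to isotopy, and we may assume that $F$ and $G$ both miss it. On
each side, $F$ and $G$ are fibers of a link $K$, by (S2). Shrink the other side
to a point $q$. We have to show that the two fibers are isotopic in the
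complement of $q$ (compare Banks \cite{Ba}).

The isotopy in (S2) gives a path of fibrations $f_\tau:S^3\setminus K\to S^1$,
starting at one that has the first surface as a fiber and ending at one that has
the second. The fibers $f_\tau^{-1}(-f_\tau(q))$ form an isotopy that avoids $q$.
For fixed $\tau$, all fibers missing $q$ are isotopic in the complement of $q$.
This completes the proof.
\end{proof}

\begin{rem}\label{Runl}
The complement of three disjoint disks is simply connected. So a system of
spanning disks for the 3-component unlink determines a basis $(x_1,x_2,x_3)$ of
meridians of the link group, up to simultaneous conjugation. Pulling one
component through another gives a system with basis $(x_2x_1x_2^{-1},x_2,x_3)$.
These two systems are not isotopic with the link fixed.
\end{rem}

In every case $F_w$ is incompressible, and so is any surface of maximal Euler
characteristic. We recover the genus formula of Bennequin and Xu \cite{Be,Xu} and
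the classification of fibered links in \cite{St,Ni}.

\begin{corr}\label{Cgen}
Let $w$ be a normal word of length $c$ with closure $L$. Then $\chi(L)=3-c$. The
link $L$ is split if and only if at most one index occurs in $w$. It is fibered
if and only if it is non-split and $w$ is not a spiral.\qed
\end{corr}

\subsection{Strongly quasi-positive links}

\begin{proof}[Proof of theorem \ref{Tqp}]
Let $w$ be a normal word for $L$. A quasi-positive surface of $L$ is
incompressible by (S4). So $F_w$ is quasi-positive by theorem \ref{Tuq}.

Choose $n=2$ letters of $w$ with the same index, or $n=3$ letters with distinct
indices, and suppose that $k$ of them are negative. Their bands and the $n$ disks
they meet form an annulus in $F_w$. It is $\pi_1$-injective, and hence
quasi-positive by (S5). Apply \eqref{Emwf} to its boundary twice: first to a
strongly quasi-positive braid defining the annulus, and then to the $n$-braid
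made of the chosen letters. This gives
\[
1\le\md_vP<\Md_vP\le 2n-2k-1 ,
\]
where the strict inequality holds because the boundary has two components.
Therefore $k\le n-2$.

Now suppose that $w$ has a negative letter, say $a_3^{-1}$. By the case $n=2$, no
other letter has index 3. If one of the indices 1, 2 is missing, then $w$
destabilizes to a 2-braid. Otherwise all other letters are positive, by the case
$n=3$. Since $w$ is normal, it is then $a_3^{-1}a_1^pa_2^q$, and
\[
w\sim a_1^pa_2^{q+1}\dl^{-1}=a_1^p\dl^{-1}a_1^{q+1}
=\sg_1^{p-1}\sg_2^{-1}\sg_1^{q+1}
\]
destabilizes too. This contradicts $b(L)=3$. So $w$ is a positive band word.
\end{proof}

\section{Polynomial invariants}

Put $s=-t$. The Burau representation $\psi$ of $B_3$ is given by
\[
\psi(\sg_1)=X=\begin{pmatrix}s&1\\0&1\end{pmatrix},\qquad
s\,\psi(\sg_2^{-1})=Y=\begin{pmatrix}s&0\\s&1\end{pmatrix},
\]
and $\psi(\dl^3)=t^3\cdot\mathrm{Id}$. For a 3-braid with exponent sum $e$ and
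Burau trace $T(t)$, the polynomials of the closure are \cite{B,J}
\begin{equation}\label{Ebur}
\Dl=(-t^{-1/2})^{e-2}\,\frac{1-T+(-t)^e}{1+t+t^2},\qquad
V=(-t^{1/2})^{e-2}\,(1+t^2+tT).
\end{equation}
The symmetry $\Dl(1/t)=(-1)^e\Dl(t)$ gives $T(t)=(-t)^eT(1/t)$.

\subsection{Alexander polynomial}

For split links $\Dl=0$. For fibered links $\Dl$ is monic of span $1-\chi$. By
corollary \ref{Cgen}, only the spirals remain. Inverting the braid changes $\Dl$
at most by a sign, so part 1) of theorem \ref{Tfin} follows from the next lemma.

\begin{lemma}
Let $w=a_1^{u_1}\cdots a_m^{u_m}$ be a spiral, and let $\nu$ be the number of $j$
with $u_j>1$. If $m$ is odd, then $\Dl$ has span $1-\chi$ and leading coefficient
$2$. If $m$ is even and $\nu>0$, it has span $-1-\chi$ and leading coefficient
$\nu$. If $m$ is even and $\nu=0$, then $\Dl=0$.
\end{lemma}

\begin{proof}
By \eqref{Eprod}, we have $T=(-1)^m\tr\prod_jX^{u_j-1}Y$. The product has
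$e=3-\chi$ factors. Expand its trace as a sum over cyclic sequences of $e$ matrix
indices from $\{1,2\}$. In both $X$ and $Y$, the non-zero entries are $s$ in the
first column and $1$ in the second. So a non-zero term equals $s^r$, where $r$ is
the number of indices equal to $1$.

A passage from index 1 to index 2 needs a factor $X$, and a passage back needs a
factor $Y$. The terms with $r=1$ and $r=e-1$ thus correspond to the cyclic
subwords $YX$ and $XY$, and there are $\nu$ of each. Hence
\[
(-1)^mT=1+\nu s+\dots+\nu s^{e-1}+s^e ,
\]
and $(-1)^mT=1+s^e$ if $\nu=0$. Now substitute in \eqref{Ebur}.
\end{proof}

\subsection{Jones polynomial}

\begin{proof}[Proof of theorem \ref{Tfin}, completed]
Take a normal word for $L$, of length $c=3-\chi(L)$ and exponent sum $e$.
Inverting it replaces $V(t)$ by $V(1/t)$, so assume $e\ge0$. By \eqref{Ebur},
\[
W:=t^{e/2}\,T=(-1)^eV-t^{e/2-1}-t^{e/2+1}.
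\]
The set of exponents of $W$ is symmetric about $e$. If $e/2-1>\mu$, this set
contains $e/2-1$ but not its reflection $3e/2+1$. So $e\le2\mu+2$.

All exponents of $W$ are then at most $\mu+2$. By symmetry, those of $T$ lie
within distance $\mu+2$ of $e/2$. The same holds for the exponents of $1+(-t)^e$.
If $\Dl\ne0$, then \eqref{Ebur} gives $\spn\Dl\le2\mu+2$, and so $c\le2\mu+6$ by
part 1). If $\Dl=0$, all letters of the word have the same sign, and
$c=e\le2\mu+2$. This proves part 2).

Thus a non-zero $\Dl$, or $V$, gives an explicit bound on $c$. To list the links,
one computes the polynomial for the finitely many band words up to this length.
\end{proof}

\section{Positivity of 3-braid links}

\subsection{A bound for positive braids}

The following holds for any number of strands. Positive resolution trees for $P$
are standard; see \cite{FW,Na}. The sequence \eqref{Eles} was used to estimate
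$\imax$ under twisting in \cite{So,Ta}. The point here is that $P$ and $\imax$
can be followed along the same tree.

\begin{prop}\label{Pkh}
If $L$ is the closure of a positive word with $c$ letters on $n$ strands, then
\[
\imax(L)\le c-n+1+\tfrac12\spn_vP(L).
\]
In particular, \eqref{Emain} holds.
\end{prop}

\begin{proof}
For such a word $x$, put $Q_x=v^{n-c-1}P(L)$, and let $y=(1-v^2)/z$. We claim
that $Q_x$ is a non-zero polynomial in $y$ and $z$ with non-negative
coefficients, and that
\begin{equation}\label{Eind}
\imax(L)\le c-n+1+\deg_yQ_x .
\end{equation}
This suffices. By non-negativity $Q_x$ does not vanish at $v=0$, so
$\spn_vP=2\deg_yQ_x$. Then \eqref{Emain} follows from \eqref{Emwf}, since
$\chi(L)=n-c$ by (S4).

The claim depends only on $L$ and $c-n$. We use induction on $c$, and for fixed
$c$ on the sum of the indices of the letters. For the empty word, $Q_x=y^{n-1}$
and $\imax=0$, so the claim holds.

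Let $x$ be non-empty. If its largest index occurs only once, we destabilize.
Otherwise $x$ has a cyclic subword $\sg_ir\sg_i$ in which all letters of $r$ have
index less than $i$. Choose one with $r$ shortest. Then $r$ contains $\sg_{i-1}$
at most once. If it does contain it, commutations produce $\sg_i\sg_{i-1}\sg_i$,
and the braid relation lowers the index sum. If it does not, they produce
$\sg_i^2$. So we may assume that $x=u\sg_i^2$.

The skein relation reads
\[
Q_{u\sg_i^2}=Q_u+z\,Q_{u\sg_i}.
\]
This gives non-negativity, and shows that $\deg_yQ_x$ is the larger of
$\deg_yQ_u$ and $\deg_yQ_{u\sg_i}$.

Let $E_k$ be the closed braid diagram of $u\sg_i^k$, and let $E$ be the
1-smoothing of the last crossing of $E_1$. The 1-smoothing of the last crossing
of $E_2$ is $E$ with a negative kink, which shifts $H$ up by one degree. So
\eqref{Eles} gives exact sequences
\[
H^{j-2}(E)\to H^j(E_2)\to H^j(E_1),\qquad
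H^{j-2}(E_0)\to H^{j-2}(E)\to H^{j-1}(E_1).
\]
The diagrams $E_k$ are positive, so $H^j(E_k)=Kh^j(E_k)$, and we obtain
\[
\imax(E_2)\le\max\bigl\{\imax(E_1)+1,\ \imax(E_0)+2\bigr\}.
\]
The words $u\sg_i$ and $u$ have $c-1$ and $c-2$ letters. So \eqref{Eind} for them
implies \eqref{Eind} for $x$.
\end{proof}

\subsection{Positive braid links of braid index 3}

The next lemma is a special case of Stoimenow's theorem \cite{St3} that 3-braids
are semiadequate. We include a direct proof. The passage from Xu's form to
Garside's also appears in \cite{BLMT}.

\begin{lemma}\label{Lad}
A strongly quasi-positive 3-braid $\beta$ is conjugate to a positive word in
$\sg_1,\sg_2$, or to a word in $\sg_1^{\pm1},\sg_2^{\pm1}$ whose closed diagram
is $B$-adequate.
\end{lemma}

\begin{proof}
Write $\beta\sim\dl^kR$ with $R$ a positive band word and $k\ge0$ maximal. Then
$R$ is non-decreasing, and we may take $R=a_1^{u_1}\cdots a_m^{u_m}$ with all
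$u_j\ge1$ and $m$ minimal. If $m\le1$, this is a positive word in $\sg_1,\sg_2$.
So let $m\ge2$. We have
\[
\beta\sim\dl^ka_2^{u_2}\cdots a_m^{u_m}a_{1-k}^{u_1}.
\]
Modulo 3, the case $1-k\equiv m-1$ would allow us to increase $k$, and the case
$1-k\equiv m$ to decrease $m$. So $k+m=3d$ for some $d\ge1$.

Let $h=\sg_1\sg_2\sg_1$. Then $h^2=\dl^3$ and $\sg_2^{-1}=\sg_1h^{-1}\sg_1$, and
conjugation by $h$ exchanges $\sg_1$ and $\sg_2$. With $p_j=u_j+1\ge2$, formula
\eqref{Eprod} gives
\[
\beta\sim h^{2d}\prod_{j=1}^m\sg_1^{p_j}h^{-1}.
\]
If $2d\ge m$, all the $h^{-1}$ cancel against $h^{2d}$, and we get a positive
word. If $2d<m$, cancel the first $2d$ of them, and write out the others as
$\sg_1^{-1}\sg_2^{-1}\sg_1^{-1}$. After a cyclic permutation we get
\[
\sg_2^{p_2}\sg_1^{p_3}\cdots\sg_2^{p_{2d}}\cdot
\Bigl[\sg_1^{p_{2d+1}-1}\sg_2^{-1}\,\sg_1^{p_{2d+2}-2}\sg_2^{-1}\cdots
\sg_1^{p_m-2}\sg_2^{-1}\,\sg_1^{p_1-1}\Bigr].
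\]
The bracket contains only the letters $\sg_1$ and $\sg_2^{-1}$, and it begins and
ends with $\sg_1$.

In the $B$-state a positive letter becomes a cap and a cup, and a negative letter
becomes two vertical arcs. Call each power $\sg_i^{p_j}$ in front of the bracket,
and the bracket itself, a \emph{block}. Every block has at least two positive
letters. Between two successive positive letters of a block, the state has a
small circle, made of the cup of the first and the cap of the second.

Each positive crossing has an arc on one of these circles, and its other arc is
not on the same circle. Each $\sg_2^{-1}$ lies between two successive $\sg_1$ of
the bracket. Its left arc is on their small circle, and its right arc, on the
third strand, is not. So the diagram is $B$-adequate.
\end{proof}

\begin{proof}[Proof of theorem \ref{Tpos}]
By theorem \ref{Tqp}, $L$ is the closure of a strongly quasi-positive 3-braid.
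Its exponent sum is $e=3-\chi(L)$, by (S4). By lemma \ref{Lad} we may assume that
it has a $B$-adequate word, with $c_+$ positive and $c_-$ negative letters. Then
\eqref{Ead} and \eqref{Emain} give
\[
c_+=\imax(L)\le3-\chi(L)=e=c_+-c_- .
\]
So $c_-=0$, and the word is positive.
\end{proof}

\end{document}
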